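\documentclass[journal,12pt,draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title{The Exact Price of Two-Group Placement in Coded Caching with Nonuniform Demands}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study uncoded placement for coded caching with $K$ caches and arbitrary file popularities. Saberali, Lampe and Blake stated that, under structured clique cover (SCC) delivery, it is optimal to share memory between two-group placements, which cache the popular files identically and leave the others uncached. We show that this statement fails for every $K\ge2$, and that the largest possible loss is exactly the factor $1/(1-(1-1/K)^K)$. Our main result removes the restriction on the delivery algorithm. When each requested uncached file is sent only once, the two-group strategy is within a factor $e/(e-1)<1.582$ of the optimum over all uncoded placements and all delivery algorithms. This holds for all system parameters, and the constant is the best possible. We also describe the true SCC optimum. It is characterized by a set of file prices and can be computed in polynomial time. For $K\le3$ it is obtained by memory sharing between three-group placements. For general $K$ it can require arbitrarily many groups, and its corner points need not be integral.
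\end{abstract}

\section{Introduction}
\subsection{Background}
In coded caching \cite{MN1,MN2}, a server fills $K$ caches before the demands are known and later serves all of them with one broadcast. The delivery algorithm of \cite{MN2} sends one XOR for every subset of caches. Following \cite{SLB}, we call it the structured clique cover (SCC) algorithm. For equally popular files, the optimal rate under uncoded placement is known exactly \cite{WTP,YMA}. For unequal popularities, one must also decide how to divide the storage among the files.

\subsection{Related Work}
One line of work groups the files by popularity \cite{NM,HKD,JTLC,ZLW}. The two-group strategy appears in \cite{JTLC,ZLW}, and the division into fully cached, partially cached and uncached files appears in \cite{HKD}. Reference \cite{ZLW} gives a scheme within a large constant factor of the optimum for every popularity distribution. That guarantee also covers coded placement.

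A second line of work fixes the delivery algorithm and optimizes the placement \cite{Jin1,DY,SLB,DD1}. For SCC delivery, \cite[Theorem~2]{Jin1} states that the optimal placement is \emph{popularity-first}: each cached subfile of a more popular file is at least as long as the corresponding subfile of a less popular one. Saberali, Lampe and Blake \cite[Theorems~1 and~2]{SLB} state that memory sharing between two-group placements is optimal. Reference \cite{DD1} deduces from the popularity-first property that at most three groups occur. For the improved delivery of \cite{YMA}, the same property is supported numerically in \cite{Jin2} and asserted for $K=2$ in \cite{DD2}.

Sahraei, Quinton and Gastpar \cite{SQG} gave a converse for uncoded placement with arbitrary delivery. They matched it for two files, by caching the files at different levels and using a new delivery algorithm. For general parameters, \cite{DD2} compares this converse with achievable rates numerically. We know of no earlier sharp bound on the gap.

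\subsection{Our Contributions}
The optimality statements of \cite{Jin1,SLB,DD1} overlook placements in which one file is fully cached while another is partially cached. Example~\ref{ex:small} shows that this matters already for two files and two caches. Results about the best placement \emph{within} the popularity-first class are not affected. Let
\[
\rho_K=\frac{1}{1-(1-1/K)^K},
\]
which increases from $\rho_2=4/3$ to $e/(e-1)$. We prove the following.
\begin{itemize}
\item Under SCC delivery, the two-group strategy is within a factor $\rho_K$ of optimal (Theorem~\ref{th:scc}).
\item If requested uncached files are sent only once, it is within a factor $e/(e-1)$ of every scheme with uncoded placement (Theorem~\ref{th:any}).
\item The first factor is sharp for each $K$, and the second is sharp as $K\to\infty$. No popularity-first placement improves them, whatever the delivery (Theorem~\ref{th:sharp}).
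\item The SCC optimum has an exact characterization, which yields a valid replacement for the popularity-first property (Theorem~\ref{th:cert}).
\item Adding a fully cached group repairs the theorem of \cite{SLB} for $K\le3$ (Theorem~\ref{th:three}). No bounded number of groups repairs it for all $K$, and even the integrality of the base-cases fails (Theorem~\ref{th:neg}).
\end{itemize}

Section~\ref{sec:setup} formulates the problem. Sections~\ref{sec:scc} and~\ref{sec:any} compare the two-group strategy with the optimum under SCC delivery and under arbitrary delivery. Section~\ref{sec:structure} describes the SCC optimum, and Section~\ref{sec:con} concludes.

\section{Problem Setup and Formulation of Rate and Storage}\label{sec:setup}
\subsection{Problem Setup}
A server holds $N$ independent files of $F$ uniformly random bits. Each of $K\ge2$ caches stores at most $MF$ of these bits. The demands $d_1,\dots,d_K$ are independent, and each equals $n$ with probability $p_n>0$. The server broadcasts a message from which every cache decodes its requested file without error. The rate is the expected message length divided by $F$, and $F$ may be arbitrarily large.

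We write $[n]=\{1,\dots,n\}$, $x^+=\max(x,0)$ and $P(A)=\sum_{n\in A}p_n$. For a vector $u$ we write $u(A)=\sum_{n\in A}u_n$.

A bit has \emph{level} $s$ if exactly $s$ caches store it. Let $y^n_s$ be the fraction of file $n$ at level $s$, and let $t_n=\sum_s s\,y^n_s$. Every placement satisfies
\begin{equation}\label{eq:storage}
y^n_s\ge0,\qquad \sum_{s=0}^Ky^n_s=1,\qquad m(y):=\frac1K\sum_n t_n\le M .
\end{equation}

\begin{definition}
A placement is \emph{integral} if every file lies at a single level. A \emph{two-group} placement puts some number of the most popular files at a common level and the rest at level $0$. A \emph{three-group} placement puts the most popular files at level $K$, the next ones at a common level, and the rest at level $0$. Groups may be empty. A placement is \emph{popularity-first} if $p_n>p_{n'}$ implies $y^n_s\ge y^{n'}_s$ for all $s\ge1$.
\end{definition}
Memory sharing between two-group placements gives a popularity-first placement.

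\subsection{Expected Rate of SCC Delivery}
For each nonempty $\mathcal S\subset[K]$, the SCC algorithm sends the zero-padded XOR, over $k\in\mathcal S$, of the part of file $d_k$ stored exactly at $\mathcal S\setminus\{k\}$. Its expected rate is convex in the subfile lengths and symmetric in the caches. We may therefore spread each level evenly over the subsets of that size. Define
\[
r_s=\frac{K-s}{s+1},\qquad g_s(P)=r_s\bigl(1-(1-P)^{s+1}\bigr)=(K-s)\int_0^P(1-v)^s\,dv .
\]
The function $g_s(P)$ is concave and nondecreasing in $P$. The integral form shows that it is strictly convex in the integer $s$ when $P>0$. The expected rate is
\begin{equation}\label{eq:rate}
r(y)=\sum_{s=0}^{K-1}r_s\,\E\max_{k\le s+1}y^{d_k}_s
=\sum_{s=0}^K\int_0^1 g_s\bigl(P(\{n:y^n_s>\theta\})\bigr)\,d\theta .
\end{equation}
This is the Lov\'asz extension identified in \cite{SLB}. We call $(s,A)$ a \emph{layer} of $y$ if $A\neq\emptyset$ and $\{n:y^n_s>\theta\}=A$ for a set of $\theta$ of positive length. That length is the \emph{weight} of the layer. The layers containing any one file have total weight $1$.

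\subsection{The Placement Problem and Its Lagrangian}
Let $R^*(M)$ be the minimum of $r(y)$ subject to \eqref{eq:storage}. As in \cite{SLB}, the joint rate and storage minimization (JRSM) problem with storage price $c\ge0$ is to minimize
\[
J(y)=r(y)+cK\,m(y)
\]
without the storage constraint. By \eqref{eq:rate}, $J(y)$ is the weighted sum over the layers of
\[
C_s(A)=g_s(P(A))+cs|A| .
\]
Linear programming duality gives
\begin{equation}\label{eq:legendre}
R^*(M)=\max_{c\ge0}\Bigl[\min_yJ(y)-cKM\Bigr].
\end{equation}
If the minimum is restricted to a finite family that includes the empty placement, the same formula gives the best rate of memory sharing within that family. We write $R_2(M)$ for this rate when the family consists of the two-group placements. The claim of \cite{SLB} is that $R_2=R^*$.

\section{Two-Group Placement under SCC Delivery}\label{sec:scc}
\begin{example}\label{ex:small}
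Let $K=N=2$ and $M=3/2$, with request probabilities $3/4$ and $1/4$. The two-group placements have storage--rate pairs $(0,2)$, $(\frac12,\frac{31}{32})$, $(1,\frac12)$ and $(2,0)$. Hence $R_2(3/2)=1/4$.

Now store the popular file in both caches, and a different half of the other file in each cache. The SCC algorithm sends nothing when both caches request the popular file, and it sends half a file otherwise. The rate is $\frac7{16}\cdot\frac12=\frac7{32}<\frac14$.
\end{example}

To bound the loss, suppose that leaving file $n$ uncached costs expected rate $a_n$, an increasing function of $p_n$. Define
\begin{equation}\label{eq:T}
T(c)=\min_{s\in[K]}\Bigl[r_s+\sum_n\min(a_n,cs)\Bigr].
\end{equation}
The two-group placement that puts the files with $a_n>cs$ at level $s$ has Lagrangian cost at most the bracket. Memory sharing between two-group placements therefore achieves a rate of at most
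\begin{equation}\label{eq:ach}
\max_{c\ge0}\,[T(c)-cKM].
\end{equation}

\begin{lemma}\label{lem:prices}
There are numbers $0\le u_n\le\min(a_n,cK)$ such that $\sum_nu_n=T(c)$ and
\begin{equation}\label{eq:prices}
\sum_n(u_n-cs)^+\le r_s\qquad\text{for all }s\in[K].
\end{equation}
\end{lemma}
\begin{IEEEproof}
Let $h(\tau)=\sum_n\min(a_n,\tau)$. Since $r_K=0$, we have $0\le T(c)\le h(cK)$. Choose $\tau\in[0,cK]$ with $h(\tau)=T(c)$, and set $u_n=\min(a_n,\tau)$. The left side of \eqref{eq:prices} equals $(T(c)-h(cs))^+$, which is at most $r_s$ by \eqref{eq:T}.
\end{IEEEproof}

\begin{theorem}\label{th:scc}
For all $K$, $N$, $M$ and popularity distributions,
\[
R^*(M)\le R_2(M)\le\rho_KR^*(M).
\]
\end{theorem}
\begin{IEEEproof}
The first inequality follows from \eqref{eq:legendre}. For the second, apply Lemma~\ref{lem:prices} with $a_n=Kp_n$. Since $u_n\le cK$, we have $u_n-cs\le u_n(1-s/K)\le(K-s)p_n$. Together with \eqref{eq:prices} and $r_0=K$, this gives
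\[
u(A)-cs|A|\le r_s\min\{1,(s+1)P(A)\}
\]
for every level $s$ and set $A$. For $j\in[K]$, concavity and monotonicity in $P$ give
\[
1-(1-P)^j\ge\bigl(1-(1-1/j)^j\bigr)\min\{1,jP\}\ge\min\{1,jP\}/\rho_K .
\]
Hence $u(A)-cs|A|\le\rho_K\,g_s(P(A))$. Summing over the layers of any feasible $y$, with their weights, gives $T(c)-cKM\le\rho_K\,r(y)$. Now use \eqref{eq:ach}.
\end{IEEEproof}
The elementary inequality used here is the one behind the correlation gap of submodular functions \cite{ADSY}.

\section{Two-Group Placement versus Arbitrary Delivery}\label{sec:any}
\subsection{The Main Result}
Let $R_{\rm unc}(M)$ be the infimum of the expected rate over all uncoded placements and all delivery algorithms. The SCC algorithm sends an uncached file once per request, which loses a factor $K$ when $N=1$ and $M=0$. We therefore send each requested uncached file only once, and leave the other SCC messages unchanged. Let $\widehat R_2(M)$ be the resulting rate of memory sharing between two-group placements. It is at most \eqref{eq:ach} with
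\[
a_n=w_n:=1-(1-p_n)^K .
\]

\begin{theorem}\label{th:any}
For all $K$, $N$, $M$ and popularity distributions,
\[
R_{\rm unc}(M)\le\widehat R_2(M)\le\frac e{e-1}\,R_{\rm unc}(M).
\]
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:any}.
\end{IEEEproof}
The same guarantee holds with the delivery of \cite{YMA}, which only omits further messages.

The proof starts from the converse of \cite[Theorem~2]{SQG} and \cite[Lemma~1]{DD2}, which we write as an assignment problem. Let $f_s(i)=\binom{K-i}{s}/\binom Ks$ for $0\le i\le K$, and $f_s(i)=f_s(K)$ for $i>K$. This function is convex and nonincreasing in $i$. Given $x\in\mathbb Z_{\ge0}^N$, take $x_n$ copies of file $n$ and assign all copies to distinct positions $i\ge1$. A copy of file $n$ at position $i$ earns $\sum_sy^n_sf_s(i)$. Let $\Phi(x)$ be the largest total that can be earned. Let $B_n$ be the indicator that file $n$ is requested, so that $\E B_n=w_n$.

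\begin{lemma}[\cite{SQG,DD2}]\label{lem:converse}
Under an uncoded placement with level fractions $y$, every delivery algorithm has expected rate at least $\E\Phi(B)$.
\end{lemma}
\begin{IEEEproof}
Condition on $B$, and order the requested files as $n_1,n_2,\dots$ so as to attain $\Phi(B)$. For each $i$, choose uniformly a cache $k_i$ that requests $n_i$. Give a receiver all unrequested files and, for each $i$, the bits of $n_i$ stored in at least one of $k_1,\dots,k_i$. From the broadcast it decodes $n_1,n_2,\dots$ in turn. The broadcast is therefore at least as long as the number of bits the receiver was not given. By symmetry, $(k_1,k_2,\dots)$ is a uniformly random list of distinct caches. A level-$s$ bit of $n_i$ is thus missing with probability $f_s(i)$.
\end{IEEEproof}

The difficulty in using this bound is that the best order depends on both the placement and the demand. Appendix~\ref{app:any} handles it by passing to Poisson demands and building a random order from the prices of Lemma~\ref{lem:prices}.

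\subsection{Sharpness of the Two Factors}
\begin{theorem}\label{th:sharp}
For every $K\ge2$ and $\epsilon>0$, there are $N$, $M<N$ and a popularity distribution for which every popularity-first placement, under every delivery algorithm, has expected rate at least $(\rho_K-\epsilon)R^*(M)$. Consequently,
\[
\sup_{N,\,p,\,M<N}\frac{R_2(M)}{R^*(M)}=\rho_K,\qquad
\sup_{K,\,N,\,p,\,M<N}\frac{\widehat R_2(M)}{R_{\rm unc}(M)}=\frac e{e-1}.
\]
\end{theorem}
\begin{IEEEproof}
Take one file of probability $1-1/K$ and $L\ge2$ files of probability $1/(KL)$ each. Let $M=1+L(1-1/K)$. Putting the first file at level $K$ and the others at level $K-1$ gives
\[
R^*(M)\le g_{K-1}(1/K)=\frac1{K\rho_K}.
\]

Consider a popularity-first placement, and let $\bar y_s$ be the average of $y^n_s$ over the $L$ less popular files. Then $\E y_s^{d_1}\ge\bar y_s$ for $s\ge1$. The sum $W$ of $w_n$ over these files is at most $1$ and tends to $1$ as $L\to\infty$. In Lemma~\ref{lem:converse}, put file $d_1$ first and count only level $0$ for the other requested files. The rate is at least
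\[
W\bar y_0+\sum_{s\ge1}\Bigl(1-\frac sK\Bigr)\bar y_s\ \ge\ W\Bigl(1-\frac ML\Bigr)=W\Bigl(\frac1K-\frac1L\Bigr),
\]
which tends to $1/K$. The two suprema follow from Theorems~\ref{th:scc} and~\ref{th:any} and from $R_{\rm unc}\le R^*$.
\end{IEEEproof}

\section{Structure of the Optimal Placement for SCC Delivery}\label{sec:structure}
\subsection{An Exact Characterization}
\begin{theorem}\label{th:cert}
Let $c>0$.
\begin{enumerate}
\item A placement is optimal for JRSM if and only if there is $u\in\mathbb R^N$ such that
\begin{equation}\label{eq:dual}
u(A)\le C_s(A)\quad\text{for all $s$ and $A$},
\end{equation}
with equality on every layer of the placement.
\item For each $s$, it suffices to test \eqref{eq:dual} on the initial segments of the files sorted by decreasing $(u_n-cs)/p_n$.
\item In every optimal placement, $p_n>p_{n'}$ implies $\sum_{s\ge j}y^n_s\ge\sum_{s\ge j}y^{n'}_s$ for all $j$.
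\end{enumerate}
\end{theorem}
\begin{IEEEproof}
1) As in submodular cost allocation \cite{CE}, consider minimizing $\sum\lambda_{s,A}C_s(A)$ over weights $\lambda\ge0$ that cover each file with total weight $1$. The layers of $y$ form a feasible point of cost $J(y)$. Conversely, a feasible $\lambda$ defines $y^n_s=\sum_{A\ni n}\lambda_{s,A}$. Then $J(y)$ is at most the cost of $\lambda$, because the maximum in \eqref{eq:rate} is subadditive. The two problems thus have the same value. The dual linear program maximizes $u([N])$ subject to \eqref{eq:dual}, and the claim is complementary slackness.

2) Let $A$ minimize $C_s(A)-u(A)$. Bounding $g_s$ by its tangent at $P(A)$ shows that the set $\{n:(u_n-cs)/p_n>g_s'(P(A))\}$ is also a minimizer.

3) Associate with each layer $(s,A)$ the line $\ell(x)=g_s'(P(A))+sx$. Applying \eqref{eq:dual} to $A\setminus\{n\}$ or $A\cup\{n\}$ and using concavity gives
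\[
u_n/p_n\ge\ell(c/p_n)\ \text{ if }n\in A,\qquad u_n/p_n\le\ell(c/p_n)\ \text{ if }n\notin A .
\]
Suppose that $(s,A)$ contains $n$ but not $n'$, and that a layer $(s',A')$ with line $\tilde\ell$ contains $n'$ but not $n$. Then $\ell-\tilde\ell$ is nonpositive at $c/p_n$ and nonnegative at the larger point $c/p_{n'}$. Hence $s\ge s'$. The two kinds of layers have equal total weight, and the claim follows.
\end{IEEEproof}

By \eqref{eq:legendre}, $R^*(M)$ is the maximum of $u([N])-cKM$ over $c\ge0$ and $u$ satisfying \eqref{eq:dual}. Part~2 finds a violated constraint with $K+1$ sorts. For rational data, the ellipsoid method \cite{GLS} therefore computes $R^*(M)$ and an optimal placement in time polynomial in $K$, $N$ and the input length.

\subsection{At Most Three Caches}
\begin{theorem}\label{th:three}
For $K\le3$ and every $M$, the rate $R^*(M)$ is achieved by memory sharing between two three-group placements.
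\end{theorem}
\begin{IEEEproof}
By \eqref{eq:legendre}, it suffices to find a three-group optimum of JRSM for each $c>0$. Let $y$ be optimal, and draw $\theta$ uniformly from $(0,1)$. Put file $n$ at level $1$ if $y^n_1>\theta$. When $K=3$, put it at level $2$ if $y^n_2>1-\theta$. These events are disjoint. Put each remaining file at the cheaper of levels $0$ and $K$, whose costs are additive over files. By \eqref{eq:rate}, the expected cost is at most $J(y)$, so an integral optimum exists.

Suppose that $K=3$ and that this optimum has nonempty sets $A$ at level $1$ and $A'$ at level $2$. Let $a=P(A)$ and $b=P(A')$. Here $g_1(P)=2P-P^2$ and $g_2(P)=P-P^2+P^3/3$. Moving $A$ to level $0$ or $A'$ to level $3$ does not help, so $c|A|\le a+a^2$ and $c|A'|\ge g_2(b)$. Moving $A'$ to level $1$ does not help, so
\[
2g_2(b)\le g_2(b)+c|A'|\le g_1(a+b)-g_1(a).
\]
This gives $a\le b/2-b^2/3$. Moving $A$ to level $2$ does not help, so
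\[
2a-a^2\le c|A|+g_2(a+b)-g_2(b)\le a+a^2+a(1-b)^2.
\]
This gives $a\ge b-b^2/2\ge b/2$, a contradiction.

At most one level other than $0$ and $K$ is therefore used. By part~3 of Theorem~\ref{th:cert}, the levels are ordered by popularity, up to a permutation of equally popular files.
\end{IEEEproof}

\subsection{Larger Numbers of Caches}
One might expect Theorem~\ref{th:three} to hold for all $K$, perhaps with a few more groups. It does not.

\begin{theorem}\label{th:neg}
\begin{enumerate}
\item For every $L$ and all sufficiently large $K$, there is an instance with $L$ classes of files such that no optimal placement uses the same level for two different classes. In particular, every optimal placement has at least $L$ groups.
\item There is an instance in which a corner point of $R^*(M)$ is not attained by any integral placement.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:neg}.
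\end{IEEEproof}
The same appendix shows that Theorem~\ref{th:three} already fails for $K=7$ and $N=23$.

\section{Conclusion}\label{sec:con}
Two-group placement is not optimal for nonuniform demands. Its worst-case loss is exactly $\rho_K$ against the SCC optimum. Over all $K$, its worst-case loss against arbitrary schemes with uncoded placement is exactly $e/(e-1)$. The SCC optimum can be computed in polynomial time, but no bounded number of groups describes it.

Two finer questions remain open. We have not decided whether Theorem~\ref{th:three} holds for $K=4,5,6$. For a fixed $K$, we have located the loss against arbitrary delivery only between $\rho_K$ and $e/(e-1)$.

\appendices
\section{Proof of Theorem~\ref{th:any}}\label{app:any}
Put $\beta=1-1/e$. We first remove the dependence among the requests.

\begin{lemma}\label{lem:poisson}
If $X_1,\dots,X_N$ are independent Poisson variables with means $u_n\le w_n$, then $\E\Phi(B)\ge\E\Phi(X)$.
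\end{lemma}
\begin{IEEEproof}
We use Shapley's theorem \cite{Shapley} that the optimal value of an assignment problem is a submodular function of the set of items to be assigned. With $\mathbf e_n$ the $n$th unit vector, it says that $\delta(x)=\Phi(x+\mathbf e_n)-\Phi(x)\ge0$ is nonincreasing in $x$.

Take $X$ independent of the demands, and replace $B_n$ by $X_n$ one coordinate at a time. At step $n$, let $Y$ be the current vector with coordinate $n$ set to zero. By submodularity,
\[
\E[\Phi(Y+X_n\mathbf e_n)-\Phi(Y)]\le u_n\E\delta(Y).
\]
Conditioning on $B_n=0$ amounts to redrawing every request for $n$ among the other files, which can only increase $Y$. Thus $\E[(1-B_n)\delta(Y)]\le(1-w_n)\E\delta(Y)$, and
\[
\E[\Phi(Y+B_n\mathbf e_n)-\Phi(Y)]=\E[B_n\delta(Y)]\ge w_n\E\delta(Y).
\]
No step increases the expectation.
\end{IEEEproof}

Set $v_\sigma=1+2r_\sigma$ for $\sigma\in[K]$, and $v_{K+1}=0$. The intervals $I_\sigma=(v_{\sigma+1},v_\sigma]$ partition $(0,K]$. Write $\sigma(v)=\sigma$ for $v\in I_\sigma$. Then
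\begin{equation}\label{eq:Z}
Z(v):=\int_0^v\frac{dv'}{\sigma(v')}=\frac{v-r_\sigma}{\sigma}\qquad\text{for }v\in I_\sigma .
\end{equation}
Indeed, the expression for $\sigma=K$ vanishes at $0$, and the expressions for $\sigma$ and $\sigma-1$ both equal $(K+1)/(\sigma(\sigma+1))$ at $v_\sigma$.

Let $\kappa_s(v)=\E f_s(1+\Pi_v)$, where $\Pi_v$ is Poisson with mean $v$. This function is convex and nonincreasing in $v$. The next lemma is proved in Appendix~\ref{app:blocks}.

\begin{lemma}\label{lem:blocks}
Let $0<V\le K$. There are a partition of $(0,V]$ into intervals, called blocks, and a function $\Delta$ with $\int_0^V\Delta=0$, with the following property. For every $v\in(0,V]$ and $s\in\{0,\dots,K\}$, the average of $\kappa_s$ over the block containing $v$ is at least
\[
\beta\Bigl(1-\frac s{\sigma(v)}\Bigr)+\Delta(v).
\]
\end{lemma}

\begin{IEEEproof}[Proof of Theorem~\ref{th:any}]
The first inequality holds by definition. For the second, fix a placement satisfying \eqref{eq:storage} and a price $c\ge0$. Take $u$ from Lemma~\ref{lem:prices} with $a_n=w_n$. By \eqref{eq:ach} and Lemmas~\ref{lem:converse} and~\ref{lem:poisson}, it suffices to prove
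\begin{equation}\label{eq:goal}
\E\Phi(X)\ge\beta\,(T(c)-cKM).
\end{equation}

Let $V=T(c)=\sum_nu_n$. Then $V\le\sum_nw_n\le K$, and we may assume $V>0$. Divide $(0,V]$ into consecutive intervals of lengths $u_n$, taking the files with $u_n>0$ in order of nonincreasing $t_n$. Let $n(v)$ be the file whose interval contains $v$, and put $t(v)=t_{n(v)}$.

Realize $X$ by a unit-rate Poisson process on $(0,V]$, where a point $v$ is a copy of file $n(v)$. Give each point an independent key, uniform on its block, and assign positions in increasing order of the keys. The keys again form a unit-rate Poisson process. A point with key $v'$ is therefore preceded by a Poisson number of points with mean $v'$. Averaging Lemma~\ref{lem:blocks} with the weights $y_s^{n(v)}$ and integrating gives
\begin{equation}\label{eq:order}
\E\Phi(X)\ge\beta\Bigl(V-\int_0^Vt(v)\,dZ(v)\Bigr).
\end{equation}

Let $\theta_n(v)\in[0,1]$ be the fraction of the interval of file $n$ lying in $(0,v]$, and put $\nu(v)=\sum_n\theta_n(v)$. By \eqref{eq:prices},
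\[
v-cs\,\nu(v)=\sum_n\theta_n(v)(u_n-cs)\le r_s\qquad\text{for }s\in[K].
\]
Taking $s=\sigma(v)$ and using \eqref{eq:Z} gives $Z(v)\le c\,\nu(v)$. Since $t(v)$ is nonnegative and nonincreasing, summation by parts yields
\[
\int_0^Vt\,dZ\le c\int_0^Vt\,d\nu\le c\sum_nt_n\le cKM .
\]
With \eqref{eq:order}, this proves \eqref{eq:goal}.
\end{IEEEproof}

\section{Proof of Lemma~\ref{lem:blocks}}\label{app:blocks}
The first block is $(0,b]=\{v\in(0,V]:\sigma(v)\ge2K/3\}$. The other blocks are the nonempty sets $I_\sigma\cap(0,V]$ with $\sigma<2K/3$, and on them we take $\Delta=0$. Put $\mu=1-2/e$, so that $2.39<\beta/\mu<2.4$.

\subsection{The First Block}
Here $b<2$ and $\xi(v):=K/\sigma(v)-1\in[0,\frac12]$. Let $\bar\xi$ and $\bar\kappa_s$ denote averages over $(0,b]$, and set $\Delta=\frac\beta2(\xi-\bar\xi)$. With $q=s/K$, we must prove
\begin{equation}\label{eq:first}
\bar\kappa_s\ge\beta\Bigl[1-q+\xi\bigl(\tfrac12-q\bigr)-\tfrac12\bar\xi\Bigr].
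\end{equation}

For $s<K$ and integers $x\ge0$,
\[
\sum_{i=1}^xf_s(i)\ge r_s\bigl(1-f_{s+1}(x)\bigr)\ge r_s\Bigl(1-\bigl(1-\tfrac{s+1}K\bigr)^x\Bigr).
\]
At $x=\Pi_b$, the expectation of the left side is $b\bar\kappa_s$. Hence $\bar\kappa_s\ge(1-q)(1-e^{-\lambda})/\lambda$ with $\lambda=b(s+1)/K$. This also holds for $s=K$. The convex function $(1-e^{-\lambda})/\lambda$ lies above its tangent $\beta+\mu(1-\lambda)$ at $1$, so
\[
\bar\kappa_s\ge\beta(1-q)+\mu Q_s,\qquad Q_s:=(1-q)\Bigl(1-bq-\frac bK\Bigr).
\]
Let $D=-\min_sQ_s\ge0$. Then \eqref{eq:first} follows from the two inequalities
\begin{align}
\mu D&\le\tfrac12\beta\bar\xi,\label{eq:c1}\\
\mu(Q_s+D)&\ge\beta\xi\bigl(\tfrac12-q\bigr).\label{eq:c2}
\end{align}
If $b\le1$, as is always the case for $K=2$, then $\xi=0$ and $D=0$, and both hold. Assume from now on that $b>1$.

\emph{Inequality \eqref{eq:c1}.} As functions of $b$, the quantity $-bQ_s$ is convex, and $b\bar\xi=KZ(b)-b$ is affine on each $I_\sigma$. It thus suffices to consider $b=v_\sigma$. The case $\sigma=K$ is $b=1$. For $\sigma=K-j$ with $j\ge1$, we have
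\[
b\bar\xi=\frac{j(j+1)}{\sigma(\sigma+1)},\qquad
-bQ_s\le\frac14\Bigl(b-1+\frac bK\Bigr)^2=\frac{\bigl(2j+1+\frac{j+1}K\bigr)^2}{4(\sigma+1)^2},
\]
where the inequality is $xx'\le(x+x')^2/4$. Therefore
\[
\frac{D}{\bar\xi}\le\frac98\Bigl(1+\frac2{3K}\Bigr)^2\Bigl(1-\frac1K\Bigr)
\le\frac98\Bigl(1+\frac1{3K}-\frac8{9K^2}\Bigr)\le\frac98\cdot\frac{33}{32}<\frac\beta{2\mu}.
\]

\emph{Inequality \eqref{eq:c2}.} It is immediate for $q\ge\frac12$. Otherwise, let $\gamma=\frac12-q\ge\frac1{2K}$. As a quadratic in $q$, $Q_s$ has leading coefficient $b$ and vertex $\frac12+\gamma_0$, where $\gamma_0=\frac1{2b}-\frac1{2K}$. Some multiple of $1/K$ in $[0,1]$ is within $\frac1{2K}$ of the vertex. Hence
\[
Q_s+D\ge b(\gamma+\gamma_0)^2-\frac b{4K^2}\ge4b\gamma\gamma_0-\frac{b\gamma}{2K}=\gamma\Bigl(2-\frac{5b}{2K}\Bigr).
\]
For $K\ge5$ we have $b/K\le0.3$, because $b\le7/5$ for $K=5$, $b\le9/5$ for $K=6$, and $b<2$ always. The last factor is then at least $1.25>2.4\,\xi$. For $K=4$ we have $b\le3/2$ and $\xi\le1/3$, so the factor is at least $17/16>2.4\,\xi$.

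\emph{The case $K=3$ and $s\in\{0,1\}$.} Here we check \eqref{eq:first} directly. For $s=0$ it follows from $1>5\beta/4$. For $s=1$ we have $b\in[1,5/3]$ and $b\bar\xi=(b-1)/2$, so it suffices to show that
\[
b\bar\kappa_1=1-e^{-b}(1+b/3)\ge\beta(2b+1)/4 .
\]
The left side is concave. At $b=1$ and $b=5/3$ it exceeds $0.50$ and $0.70$, while the right side is below $0.48$ and $0.69$.

\subsection{The Other Blocks}
Fix $\sigma<2K/3$. The cases $s=0$ and $s\ge\sigma$ are trivial, so let $1\le s<\sigma$. The midpoint of $I_\sigma$ is
\[
\bar v=(K+1)\Bigl(\frac1{\sigma+1}+\frac1{\sigma+2}\Bigr)-1\le K-1 .
\]
By monotonicity and convexity, the average of $\kappa_s$ over the block is at least $\kappa_s(\bar v)$. It remains to prove
\begin{equation}\label{eq:tail}
\kappa_s(\bar v)\ge\beta(1-s/\sigma).
\end{equation}

A Poisson variable dominates a binomial variable of the same mean in the convex order. Using a binomial variable with $K-1$ trials, we obtain
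\begin{equation}\label{eq:binom}
\kappa_s(\bar v)\ge\Bigl(1-\frac sK\Bigr)\Bigl(1-\frac{\bar v}{K-1}\Bigr)^s
=\Bigl(1-\frac sK\Bigr)\Bigl(1+\frac{1-\omega}{K-1}\Bigr)^s(1+\omega)^{-s},
\end{equation}
where $\omega=(2\sigma+3)/(\sigma^2+\sigma-1)$.

\emph{The case $\sigma\le5$.} The right side of \eqref{eq:binom} is nondecreasing in $K$, since its logarithmic derivative is
\[
\frac{s}{K(K-s)}-\frac{s(1-\omega)}{(K-1)(K-\omega)}\ge0 .
\]
The seven pairs in the following table therefore cover all cases. Each entry is a lower bound on $\min_{1\le s<\sigma}\kappa_s(\bar v)/(1-s/\sigma)$, and each exceeds $\beta=0.6321\ldots$ The first three come from the finite sum $\kappa_s(\bar v)=e^{-\bar v}\sum_xf_s(1+x)\bar v^x/x!$, and the last four from \eqref{eq:binom}.
\[
\begin{array}{c|ccc|cccc}
(K,\sigma)&(4,2)&(5,2)&(5,3)&(6,2)&(6,3)&(7,4)&(8,5)\\\hline
\text{lower bound}&0.637&0.668&0.687&0.638&0.649&0.656&0.645
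\end{array}
\]

\emph{The case $\sigma\ge6$.} Put $\eta=\sigma/K<2/3$ and $x=s/\sigma$. Since $\ln(1+\frac{1-\omega}{K-1})\ge\frac{1-\omega}K$, inequality \eqref{eq:binom} gives
\[
\kappa_s(\bar v)\ge(1-\eta x)e^{\eta x}e^{-\Lambda x},\qquad \Lambda=\sigma\ln(1+\omega)+\eta\omega .
\]
We claim that $\Lambda\le2.1$. For $\sigma=6$ we have $\eta\le3/5$ and $\omega=15/41$, so $\Lambda<2.091$. For $\sigma\ge7$, the inequality $\ln(1+\omega)\le\omega/\sqrt{1+\omega}$ gives
\[
\sigma\ln(1+\omega)\le\Bigl(2-\frac1{\sigma+2}\Bigr)\Bigl(1-\frac1{\sigma^2(\sigma+2)}\Bigr)^{-1/2}\le2.003-\frac1{\sigma+2}.
\]
The quantity $\frac23\omega-\frac1{\sigma+2}$ decreases in $\sigma$, because $(\sigma+2)\omega$ decreases and exceeds $2$. At $\sigma=7$ it is below $0.096$. This proves the claim.

The factor $(1-\eta x)e^{\eta x}$ decreases in $\eta$. Hence \eqref{eq:tail} follows once
\[
\psi(x):=\ln\frac{1-2x/3}{1-x}-\frac{43}{30}x\ge\ln\beta\qquad\text{on }[0,1).
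\]
The function $\psi$ is convex, with $\psi'(3/5)=-2/45$ and $\psi'(5/8)>0$. Its minimum is therefore at least
\[
\psi(3/5)-\tfrac2{45}\cdot\tfrac1{40}>-0.456>\ln\beta .
\]
This completes the proof of Lemma~\ref{lem:blocks}.

\section{Proof of Theorem~\ref{th:neg}}\label{app:neg}
Both constructions use classes of equally popular files. A class $X$ enters the costs only through $P(X)$ and $z(X):=c|X|$, and $C_s(X)=g_s(P(X))+s\,z(X)$.

\subsection{Arbitrarily Many Groups}
\begin{lemma}\label{lem:separate}
Let $U_j=\min_sC_s(X_j)$ for each class $X_j$. Suppose that every union of two or more classes costs, at every level, strictly more than the sum of its $U_j$. Then no optimal solution of JRSM uses the same level for two classes.
\end{lemma}
\begin{IEEEproof}
Define $u$ by dividing $U_j$ equally among the files of $X_j$. The slack $C_s(A)-u(A)$ is a concave function of the fractions $|A\cap X_j|/|X_j|$. It is therefore at least the expected slack of a random union that includes the classes independently with these probabilities. So the slack is nonnegative, and it is positive whenever $A$ meets two classes.

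Placing each class at a best level costs at most $u([N])$. Hence every layer of an optimal solution has zero slack. Each nonempty set $\{n:y^n_s>0\}$ is a layer, and so lies in one class.
\end{IEEEproof}

For example, let $K=7$ and $c=1/35$. Take $18$ files of total probability $0.28$ and $5$ files of total probability $0.72$. Their unique best levels are $1$ and $6$, and $U_1+U_2<2.96$. Their union costs $r_s+23s/35>2.97$ at every level $s$. The zero-slack layers lie only at these best levels, so no three-group placement is optimal.

To prove part~1, assume $L\ge3$. Put $n_1=1$ and $n_{j+1}=L^{12n_j}$, and let $K\ge2n_{L-1}$ and $c=K/n_L$. For $j\in[L]$, let $X_j$ consist of $n_L/n_j$ files of total probability $1/L$, so that $z(X_j)=K/n_j$. The levels $0$ and $\min(K,\lfloor\sqrt{n_j}\rfloor)$ give
\[
U_j\le K/L,\qquad U_j\le2K/\sqrt{n_j}.
\]
Let $A$ be a union of at least two classes, and let $j$ be its smallest index. If $s>n_j$, then $C_s(A)>K\ge\sum_iU_i$. If $s\le n_j$, then $s\le K/2$, and concavity gives
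\[
C_s(A)-U_j\ge g_s(1)-g_s\Bigl(1-\frac1L\Bigr)\ge\frac{K\,L^{-n_j-1}}{2(n_j+1)}>2K\,L^{1-6n_j}\ge\sum_{i>j}U_i .
\]
Lemma~\ref{lem:separate} thus applies. Let $M$ be the storage used by an optimal solution of JRSM. Every placement attaining $R^*(M)$ is then optimal for JRSM, which proves part~1.

\subsection{A Corner Point That Is Not Integral}
The minimum of JRSM is attained at a corner point of $R^*$. It therefore suffices to find a placement whose cost $J$ is below that of every integral placement. By concavity, some best integral placement keeps each class at a single level. We may choose the numbers $z(X)>0$ freely, because a strict inequality survives their approximation by integer multiples of a small $c$.

We first construct four classes that have two independent ties. Two small classes will then exploit the ties. Limits are taken as $K\to\infty$ through multiples of $20$. Put $\mu=1-2/e$ and $\alpha=2-3/e=0.896\ldots$

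\emph{The four classes.} Let $A_1=X_1\cup X_2$ and $A_2=X_2$. Let $b_1=20$, $b_2=10$ and $s_j=K/b_j$. Define $P_j=P(A_j)$ and $z(A_j)$ by
\[
g_{s_j}'(P_j)=\frac{K-s_j-1/2}e,\qquad z(A_j)=\frac{g_{s_j-1}(P_j)-g_{s_j+1}(P_j)}2 .
\]
By strict convexity, $s_j$ is the unique best level for $A_j$. Substitution into $g_s$ gives
\[
KP_j\to b_j,\qquad Kz(A_j)\to\mu b_j^2+b_j/e,\qquad C_{s_j}(A_j)\to\alpha b_j-\mu .
\]
In particular, the limits of $Kz$ for $X_2$, $X_1$ and $A_1$ exceed $30$, $82$ and $113$.

The class $X_0$ has probability $P_0$ and $z(X_0)=(g_0(P_0)-g_2(P_0))/2$. Choose $P_0$ so that
\[
C_1(X_0\cup X_1)-C_1(X_0)=C_{s_1}(A_1)-C_{s_2}(A_2).
\]
The left side is $(K-1)P(X_1)\bigl(1-P_0-\frac12P(X_1)\bigr)+z(X_1)$, so $P_0\to1-\alpha$. The class $X_3$ takes the remaining probability and has $z(X_3)=g_{K-1}(P(X_3))$. Its best levels are exactly $K-1$ and $K$, where its cost tends to $1$.

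\emph{Their best integral placements.} For large $K$, the following statements hold.
\begin{itemize}
\item $X_0$ lies at level $1$ and $X_3$ does not, since any other choice increases the cost by an amount of order $K$. A union $X$ of $X_1$, $X_2$ or both, with $KP(X)\to b$, can join level $1$ at an added cost of $\alpha b+o(1)$.
\item $X_3$ shares its level with no such $X$. Sharing would cost at least $2\sqrt{1+Kz(X)}-1-o(1)$. This exceeds $1+\alpha b$, because $2\sqrt{31}-1>1+10\alpha$ and $2\sqrt{114}-1>1+20\alpha$.
\item $X_1$ is not alone at a level. Indeed, $K\bigl(g_0(P(X_1))-g_1(P(X_1))\bigr)\to60<82$, so its best level alone is $0$. The cost there tends to $10>10\alpha$.
\item $X_1$ and $X_2$ do not both lie at level $1$, because $20\alpha>20\alpha-\mu$.
\end{itemize}
Exactly four best assignments of classes to levels remain. Either $A_1$ lies at level $s_1$, or $A_2$ lies at level $s_2$ and $X_1$ at level $1$. Independently, $X_3$ lies at level $K-1$ or $K$.

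\emph{The two small classes.} Consider a class of probability $\epsilon$ with $z=\epsilon x$. Adding it to a level $s$ that holds probability $P$ costs $\epsilon\ell(x)+O(\epsilon^2)$, where $\ell(x)=g_s'(P)+sx$. Let $\ell_1$, $\ell_2$ and $\ell_3$ be these lines for $(s_1,A_1)$, $(s_2,A_2)$ and $(K-1,X_3)$. At $x=1/e$,
\[
\ell_3=\frac{K-1}e+o(1),\qquad \ell_1=\ell_2=\frac{K-1/2}e .
\]
The lines of level $1$, level $K$ and every unoccupied level are at least $K/e$ there. Fix a large $K$, and then a small $\eta>0$, so that the strict comparisons persist at $x_\pm=1/e\pm\eta$. Define
\[
a=\ell_1(x_+)+\ell_2(x_-),\qquad a'=\ell_3(x_+)+\ell_3(x_-),\qquad \delta=(s_2-s_1)\eta>0 .
\]
Then $\ell_j(x_+)+\ell_j(x_-)=a+\delta$ for $j=1,2$.

Create classes $X_\pm$ of probability $\epsilon$ each, taken from $X_3$, with $z(X_\pm)=\epsilon x_\pm$. Reset
\[
z(X_3)=g_{K-1}(P(X_3))-\epsilon(a+\delta-a').
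\]
Level $K-1$ now costs $X_3$ exactly $\epsilon(a+\delta-a')$ more than level $K$. Let $J_0$ be the common cost of $X_0,\dots,X_3$ in the two best assignments that have $X_3$ at level $K$.

For small $\epsilon$, a best integral placement extends one of the four assignments above. If $X_3$ is at level $K$, both small classes join the occupied level $s_j$. If $X_3$ is at level $K-1$, both join $X_3$. In either case the cost is $J_0+\epsilon(a+\delta)+O(\epsilon^2)$.

Now give weight $\frac12$ to each of the six layers
\begin{gather*}
(1,X_0),\quad(1,X_0\cup X_1),\quad(s_1,A_1\cup X_+),\quad(s_2,A_2\cup X_-),\\
(K-1,X_3\cup X_+\cup X_-),\quad(K,X_3).
\end{gather*}
Every file is covered with total weight $1$, so these layers define a placement. Its cost is $J_0+\epsilon(a+\delta/2)+O(\epsilon^2)$, which is strictly smaller for small $\epsilon$. This proves part~2.

\end{document}
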